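# The transition time of Bohmian trajectories in integrable and non integrable Hénon-Heiles systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Contopoulos and Tzemos found numerically that the Bohmian trajectories of the integrable Hénon-Heiles system lose their ordered form earlier than those of the non integrable one. We derive the law of this transition for weak coupling $\epsilon(xy^2+\sigma x^3/3)$. Until they escape, Born-distributed trajectories follow a fixed two-dimensional Hamiltonian flow, evaluated at the time $\Delta\epsilon^2t^2$, where $\Delta=(5\sigma^2-6\sigma-9)/6$. Almost every trajectory drifts, and a positive proportion reaches arbitrarily large distances. The corresponding transition times are proportional to $1/(|\epsilon|\sqrt{|\Delta|})$. Hence they are asymptotically $\sqrt5$ times longer in the non integrable case. The delay is due to a second difference of energy levels, not to the absence of a classical integral.

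## 1 Introduction

A basic question about a weakly perturbed system is how long its trajectories keep their ordered form. In Bohmian Quantum Mechanics [2] the particles move according to

$$
\frac{dX}{dt}=\mathrm{Im}\frac{\nabla\Psi}{\Psi}=\frac{j}{\rho},\qquad i\,\partial_t\Psi=H\Psi, \tag{1}
$$

where $\rho=|\Psi|^2$, $j=\mathrm{Im}(\bar\Psi\nabla\Psi)$, and the mass and $\hbar$ equal 1. The velocity is singular at the nodes of $\Psi$, so ordinary perturbation theory does not answer this question.

Bohmian chaos appears already in superpositions of three oscillator states [3]. It has been traced to the moving nodal points and their X-points [4, 5, 6]. Ordered trajectories have been described by KAM theory [7] and by formal series [8], and the drift per period in the isotropic oscillator was studied in [9]. The role of the coupling and of the frequency detuning has been explored numerically [10, 11]. Convergence of Bohmian trajectories under averaging was proved in [12], for oscillating potentials and fixed time intervals.

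The closest work is that of Contopoulos and Tzemos [1]. They took

$$
H=H_0+\epsilon V,\qquad H_0=\tfrac12(-\nabla^2+x^2+y^2),\qquad V=xy^2+\sigma\frac{x^3}{3}, \tag{2}
$$

with $\sigma=1$ (integrable) or $\sigma=-1$ (non integrable), and the initial state

$$
\Psi_0=a_0\Psi_{00}+a_1\Psi_{10}+a_2\Psi_{11} \tag{3}
$$

with $a_0=a_1=a_2=1/\sqrt3$. They observed that the trajectories eventually change their form and extend to larger distances. The time needed by 98% of them grows as $\epsilon\to0$ and is longer for $\sigma=-1$. To our knowledge, neither the dependence on $\epsilon$ nor the ratio of the two times has been derived.

In the present paper we find both. We allow any real $\sigma$ and any positive amplitudes with $\sum a_k^2=1$. Since $V$ is unbounded below, $H$ denotes any self-adjoint extension of (2) from the Schwartz space. Such extensions exist because (2) is real, and the results do not depend on the choice. The point $X(0)$ has the Born density $|\Psi_0|^2$, and we record the points

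$$
X_n=X(t_n),\qquad t_n=\pi/2+2\pi n .
$$

For $\epsilon=0$ all the $X_n$ equal one point $\zeta_0$, which has a positive density $\mu$. We set

$$
\Delta=\frac{5\sigma^2-6\sigma-9}{6}. \tag{4}
$$

**Theorem 1.** *There is a bounded $C^1$ function $h$ on the plane, depending only on the amplitudes, with $\nabla h\ne0$ almost everywhere and the following properties. The field $W=\mu^{-1}(\partial_yh,-\partial_xh)$ has a unique maximal trajectory $\Phi^S(\zeta)$ through almost every $\zeta$. For every $\tau>0$, as $\epsilon\to0$,*

$$
\max_{t_n\le\tau/|\epsilon|}\big|X_n-\Phi^{\Delta\epsilon^2t_n^2}(\zeta_0)\big|\longrightarrow0
$$

*in probability, on the event that $\Phi^S(\zeta_0)$ exists for all $S$ between $0$ and $\Delta\tau^2$.*

The transition criterion of [1] is qualitative. We use two precise versions, one for the change of form and one for the extension to large distances.

**Theorem 2.** *Let $\Delta\neq0$.*

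*(a) Divide the plane into square bins of side $d$. The probability that $X_n$ has left the bin of $X_0$ by the time $\tau/|\epsilon|$ tends to $D_d(|\Delta|\tau^2)$. The function $D_d$ is continuous, concave and independent of $\sigma$. It satisfies $D_d(0)=0$, and $D_d(\infty)\to1$ as $d\to0$. For $0<p<D_d(\infty)$, the time at which a proportion $p$ of the trajectories has left is*

$$
t_{tr}=\frac{1+o(1)}{|\epsilon|}\sqrt{\frac{S_p}{|\Delta|}},\qquad\text{where } D_d(S_p)=p. \tag{5}
$$

*(b) Let $a_0=a_1=a_2$. The probability that $|X_n|\ge R$ for some $t_n\le\tau/|\epsilon|$ tends to $D_\infty(|\Delta|\tau^2)$ when first $\epsilon\to0$ and then $R\to\infty$. The function $D_\infty$ is independent of $\sigma$, with $D_\infty(0)=0$ and $D_\infty(S)>0$ for every $S>0$. For $0<p<D_\infty(\infty)$ and large $R$, the time at which a proportion $p$ has reached the distance $R$ has the form (5), with a constant $S_p$ that depends on $R$ but not on $\sigma$.*

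*In both cases*

$$
\lim_{\epsilon\to0}\frac{t_{tr}(\sigma=-1)}{t_{tr}(\sigma=1)}=\sqrt5 .
$$

The paper is organized as follows. In Section 2 we describe the unperturbed trajectories, including those that meet nodes. In Section 3 we find the displacement produced by the interaction in one period. In Section 4 we study the invariant curves of this drift. In Section 5 we prove the two theorems, and in Section 6 we draw our conclusions.

## 2 Unperturbed Hamiltonian

### 2.1 Bohmian equations

Write $z=(x,y)$, $\alpha=\sqrt2a_1/a_0$, $\beta=2a_2/a_0$ and $g=\pi^{-1}a_0^2e^{-|z|^2}$. For $\epsilon=0$ the wavefunction is

$$
\Psi^0=e^{-2it}g^{1/2}\psi,\qquad \psi=e^{it}+\alpha x+\beta xy\,e^{-it}.
$$

Put $c=\cos t$, $m=\alpha x+2c$, $v=1-\beta xy$ and $u=m-cv=\mathrm{Re}\,\psi$. Then $\rho^0=gQ$ and $j^0=-g\sin t\,Y$, where

$$
Y=(\alpha+2\beta cy,\ \beta xm),\qquad Q=u^2+(1-c^2)v^2\ge(1-|c|)(m^2+v^2). \tag{6}
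$$

Thus the position depends on time only through $c$. This is the known periodicity of the trajectories for commensurable frequencies [5, 13]. We remove the singularities by passing to the polynomial system

$$
z'=Y,\qquad c'=Q\qquad(-1\le c\le1), \tag{7}
$$

where the prime is $d/ds$ for a new parameter $s$. We call its solutions *orbits*. The system is invariant under $(z,c,s)\to(-z,-c,-s)$, so we mostly consider $c\geq0$.

For $0\le c\le1$ the zeros of $Q$ are of two kinds. The nodal points

$$
N(c)=\Big(-\frac{2c}{\alpha},-\frac{\alpha}{2\beta c}\Big),\qquad 0<c\le1,
$$

are equilibria of (7). At $c=1$ there is also the nodal hyperbola $\mathcal N=\{1+\alpha x+\beta xy=0\}$. On $\mathcal N$ we have $Y=m\nabla u$ and $x\ne0$. Hence $u'=m|\nabla u|^2\neq0$ there, except at $N(1)$.

We shall also use the function

$$
F=\alpha y+\beta c(y^2-x^2)-\tfrac13\alpha\beta x^3,
$$

which satisfies

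$$
Y=(\partial_yF,-\partial_xF),\qquad F'=\beta(y^2-x^2)\,c'. \tag{8}
$$

### 2.2 Orbits close to the nodal point

Fix $c_0>0$ and let $c_0\le c\le1$. Put $\xi=z-N(c)$ and $r=|\xi|$. Then

$$
\xi'=2\beta c\,(\xi_2,-\xi_1)+O(r^2),\qquad L:=F(z,c)-F(N(c),c)=\beta cr^2+O(r^3).
$$

By (8), $L'$ is a cubic form in $\xi$ plus $O(r^4)$. Also, $c'$ is a non-negative and nonzero quadratic form plus $O(r^3)$.

Differentiation along a rotation is invertible on cubic forms and on traceless quadratic forms. Hence there are forms $f_3$ and $f_2$ of degrees 3 and 2, with coefficients smooth in $c$, such that

$$
(L-f_3)'=O(r^4),\qquad (c-f_2)'\ge C^{-1}r^2
$$

for small $r$. It follows that $|(\log(L-f_3))'|\le C(c-f_2)'$. Since $c-f_2$ is bounded, we obtain:

**Lemma 1.** *Along an orbit that comes sufficiently close to $N(c)$, the distance $r$ changes by at most a fixed factor while $c_0\le c\le1$.*

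In particular, no non-constant orbit converges to a nodal point. Now suppose that a bounded half-orbit stays in $0\le c\le1$. Its limit set is invariant and lies in $\{c=\text{const},\,Q=0\}$, so it is a nodal point by Section 2.1. Therefore a non-constant orbit that remains bounded must reach $c=1$ forwards and $c=0$ backwards.

### 2.3 Orbits far from the center

Let $\Omega_R=\{z:\max(|x|,y)\ge R\}$. This is the plane without a half-strip around the negative $y$-axis.

**Lemma 2.** *An orbit remains bounded while $c_0\le c\le1$. Moreover, for every $R$ there is an $R'$ such that an orbit through a point of $\Omega_{R'}\times[0,1]$ runs from $c=0$ to $c=1$ inside $\Omega_R$.*

*Proof.* If $|x|,|y|\ge R_0$ with $R_0$ large, then $Q\ge\beta^2x^2y^2/4$ and $|dz/dc|\le1$. So an orbit that enters $\{|x|,|y|>R_0+1\}$ moves by at most 1 for $0\le c\le1$. Every other orbit stays in the cross $\min(|x|,|y|)\le R_0+1$, whose distant part consists of four arms.

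In the horizontal arms $|F|\asymp|x|^3$ for $0\le c\le1$. In the vertical arms $|F|\asymp y^2$ for $c\ge c_0$. In both cases (8) gives $|F'|\le C|F|c'$, so $|z|$ changes by a bounded factor.

It remains to treat the upper arm for $0\le c\le\frac12$. There $Q\ge(m^2+v^2)/2$. If $x\ge0$, then $0\le xm\le m^2/\alpha$. If $x<0$, then $v\ge1$ and $xm$ is bounded. In either case $|y'|\le Cc'$.

These estimates hold in both directions of $s$. Together with the last remark of Section 2.2 they prove the lemma. ∎

### 2.4 The labels of the orbits

On the plane $\Sigma=\{c=0\}$ we have $Q>0$. By Lemmas 1 and 2, the orbit through any $\zeta\in\Sigma$ reaches $c=\pm1$ at a point $G_\pm(\zeta)$. We call $\zeta$ the *label* of the orbit.

Suppose that an orbit ends on $\mathcal N$. Nearby orbits cross the surface $u=0$ transversally, say at $s=0$. On this surface we use the coordinates $q=1-c^2$ and a coordinate $\vartheta$ along the curve $u=0$. Then $(\vartheta,q)$ are local analytic coordinates on $\Sigma$.

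Along an orbit, $(1-c^2)'=-2c\,[u^2+v^2(1-c^2)]$. Solving this as a linear equation for $1-c^2$ gives

$$
1-c^2=E\,(q+w^3),\qquad E=e^{-\int_0^s2cv^2ds},\qquad w^3=-\int_0^s\frac{2cu^2}{E}\,ds. \tag{9}
$$

Since $u$ has a simple zero at $s=0$, $w$ is an analytic coordinate along the orbit, and $u/w$ is analytic and nonzero. The orbit crosses $c=1$ at $w=-q^{1/3}$, which depends continuously on the label.

Consequently $G_\pm$ are continuous and injective, so they are homeomorphisms onto open sets. The labelled orbits fill a relatively open part of $\mathbb R^2\times[-1,1]$. There the label $\zeta(z,c)$ is analytic, even at the points of the nodal hyperbolas.

The labels $Z_+=G_+^{-1}(\mathcal N)$ form a closed analytic curve, locally $\{q=0\}$, possibly with many components. We put $Z_-=-Z_+$ and $Z=Z_+\cup Z_-$. Orbits with labels outside $Z$ meet no node.

Finally, the Bohmian flow carries the density $\mu=\rho^0(\cdot,\pi/2)$ on $\Sigma\setminus Z$ to $|\Psi_0|^2$ on its image under $G_+$. Both densities have total mass 1. So almost every initial point has a label, and this label has density $\mu$.

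## 3 Hénon-Heiles Hamiltonian

### 3.1 The wavefunction

We use standard degenerate perturbation theory. Let $\Pi_n$ be the projection on the level $n+1$ of $H_0$. On finite combinations of oscillator states define

$$
U_1=\sum_{l\ne n}\frac{\Pi_lV\Pi_n}{n-l},\qquad K=\sum_n\Pi_nVU_1\Pi_n,\qquad U_2=\sum_{l\ne n}\frac{\Pi_lVU_1\Pi_n}{n-l}.
$$

Since $V$ is odd, $\Pi_nV\Pi_n=0$. Hence $U=1+\epsilon U_1+\epsilon^2U_2$ satisfies $HU=U(H_0+\epsilon^2K)+O(\epsilon^3)$.

The operator $K$ is symmetric and commutes with $H_0$ and with the reflection $y\to-y$. Each of the states $e_0=\Psi_{00}$, $e_1=\Psi_{10}$, $e_2=\Psi_{11}$ is the only one of its $y$-parity in its level. Thus $Ke_k=\kappa_ke_k$. We have

$$
\begin{aligned}
V\Psi_{00}&=\tfrac{1+\sigma}{2\sqrt2}\Psi_{10}+\tfrac12\Psi_{12}+\tfrac{\sigma}{2\sqrt3}\Psi_{30},\\
V\Psi_{10}&=\tfrac{1+\sigma}{2\sqrt2}\Psi_{00}+(\tfrac12+\sigma)\Psi_{20}+\tfrac12\Psi_{02}+\tfrac1{\sqrt2}\Psi_{22}+\tfrac{\sigma}{\sqrt3}\Psi_{40},\\
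V\Psi_{11}&=\tfrac{3+\sigma}{2\sqrt2}\Psi_{01}+(\tfrac32+\sigma)\Psi_{21}+\tfrac{\sqrt3}{2}\Psi_{03}+\tfrac{\sqrt6}{2}\Psi_{23}+\tfrac{\sigma}{\sqrt3}\Psi_{41}.
\end{aligned}
$$

Therefore

$$
\kappa_0=-\tfrac5{24}-\tfrac{\sigma}{4}-\tfrac{11\sigma^2}{72},\qquad
\kappa_1=-\tfrac{13}{24}-\tfrac{3\sigma}{4}-\tfrac{71\sigma^2}{72},\qquad
\kappa_2=-\tfrac{19}{8}-\tfrac{9\sigma}{4}-\tfrac{71\sigma^2}{72},
$$

and the number (4) is the second difference

$$
\Delta=\kappa_0-2\kappa_1+\kappa_2 .
$$

The function $\Psi_{app}=Ue^{-i(H_0+\epsilon^2K)t}(1-\epsilon U_1)\Psi_0$ lies in a fixed finite-dimensional space of oscillator states. It equals $\Psi_0+O(\epsilon^2)$ at $t=0$, and it solves the Schrödinger equation with an error $O(\epsilon^3)$.

Oscillator states belong to the domain of every power of $H$. So Duhamel's formula gives $\|H^l(\Psi-\Psi_{app})\|=O(\epsilon^2)$ for every $l$ and $0\le t\le\tau/|\epsilon|$. By interior elliptic estimates, for these times

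$$
\Psi=\sum_{k=0}^2a_ke^{-i(k+1+\epsilon^2\kappa_k)t}e_k+\epsilon\Psi^1+O(\epsilon^2), \tag{10}
$$

uniformly on bounded sets of positions, together with all spatial derivatives. Here $\Psi^1=(U_1e^{-iH_0t}-e^{-iH_0t}U_1)\Psi_0$. It is $2\pi$-periodic and satisfies $\Psi^1(-t)=\overline{\Psi^1(t)}$.

### 3.2 The displacement in one period

Define the one-form $\lambda=g\,(dy+\beta x^2dx)$. By (6), $\lambda(Y)=2\beta gxu$. The function of Theorem 1 is

$$
h(\zeta)=\frac{\alpha}{4\pi}\int\sqrt{1-c^2}\,\lambda=\frac{\alpha\beta}{2\pi}\int gxu\sqrt{1-c^2}\,ds, \tag{11}
$$

where the integral is taken along the orbit with label $\zeta$, from $c=-1$ to $c=1$. It is even, and it is analytic outside $Z$.

To a perturbed trajectory we assign the variable label $\zeta(t)=\zeta(X(t),\cos t)$. Note that $\zeta(t_n)=X_n$.

**Lemma 3.** *Let $T\le\tau/|\epsilon|$ be a multiple of $2\pi$. Uniformly for $\zeta(T)$ in a compact subset of $\Sigma\setminus Z$,*

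$$
\zeta(T+2\pi)-\zeta(T)=4\pi\Delta\epsilon^2T\,W(\zeta(T))+O(\epsilon^2).
$$

*Proof.* The unperturbed orbit meets no node, and by (10) the perturbation is $O(\epsilon)$. So it is enough to add the first-order effects of its separate parts.

For $\Psi^0+\epsilon\Psi^1$ the velocity field is odd about $t=0$ and about $t=\pi$. Its trajectories retrace themselves and give no displacement.

During this period we may replace the phases $\epsilon^2\kappa_kt$ by $\epsilon^2\kappa_kT$. Write $\kappa_k$ as an affine function of $k$ minus $\frac12\Delta\delta_{k1}$. The affine part produces a global phase and a shift of time, and these leave the period map equal to the identity. What remains is the replacement of $\psi$ by

$$
\psi_\gamma=e^{it}+\alpha xe^{i\gamma}+\beta xye^{-it},\qquad \gamma=\tfrac12\Delta\epsilon^2T. \tag{12}
$$

We compute its effect by an argument of Poincaré-Melnikov type. The trajectories are the kernel lines of the closed form

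$$
\omega=\rho\,dx\wedge dy-j_x\,dt\wedge dy+j_y\,dt\wedge dx .
$$

At $\gamma=0$ we find $\partial_\gamma\rho=2\alpha gxv\sin t$ and $\partial_\gamma j=\alpha g\cos t\,(1,-\beta x^2)$. This means that $\partial_\gamma\omega=-dA$, where $A=\alpha\sin t\,\lambda$.

In the coordinates $(\zeta,t)$ the unperturbed form is $\omega^0=\mu\,d\zeta_1\wedge d\zeta_2$. Write the perturbed kernel as $\partial_t+\gamma b+O(\gamma^2)$. Then $\iota_b\omega^0=\iota_{\partial_t}dA$. Integration over a period, with Cartan's formula, gives

$$
\iota_{\int b\,dt}\,\omega^0=-d\oint A=8\pi\,dh .
$$

Hence the displacement is $8\pi\gamma W+O(\gamma^2)$. ∎

## 4 Invariant curves of the drift

### 4.1 Close to the nodal hyperbolas

Write $h=h_++h_-$ for the parts of (11) with $c\ge0$ and $c\le0$. The function $h_\pm$ is analytic outside $Z_\pm$. Near a point of $Z_+$, Eq. (9) gives

$$
h_+=\text{analytic}+\int_{-w_0}^{w_0}f(w,\vartheta,q)\,w\,(q+w^3)_+^{1/2}\,dw, \tag{13}
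$$

where $f$ is analytic and $f(0,\vartheta,0)\neq0$.

As $q$ varies, the functions $w\,(q+w^3)^{-1/2}1_{\{q+w^3>0\}}$ are bounded in $L^{3/2}(dw)$ and converge almost everywhere. So they depend continuously on $q$ in $L^1$. It follows that **$h$ is of class $C^1$ on the whole plane**.

However, $h_+$ is not analytic up to $Z_+$ from either side. Replacing $f$ by its value at $q=0$ changes (13) by a term linear in $q$ plus $O(q^2)$. Next subtract from the square root the expression $(w^{3/2}+\frac12qw^{-3/2})1_{\{w>0\}}$ and substitute $w=|q|^{1/3}\chi$. Dominated convergence gives, as $q\to0^\pm$,

$$
h_+=b_0(\vartheta)+b_1(\vartheta)q+C_\pm f(0,\vartheta,0)|q|^{7/6}+o(|q|^{7/6}), \tag{14}
$$

$$
C_\pm=\int_{-\infty}^\infty\chi\Big[(\chi^3\pm1)_+^{1/2}-\big(\chi^{3/2}\pm\tfrac12\chi^{-3/2}\big)1_{\{\chi>0\}}\Big]d\chi .
$$

The integrand of $C_+$ is negative on $(-1,\infty)$, so $C_+<0$. For $C_-$ the interval $(0,1)$ contributes $5/7$. The interval $(1,\infty)$ contributes at least $-1/5$, because $\sqrt{1-e}\ge1-e/2-e^2/2$ for $0\le e\le1$. Thus $C_->0$.

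### 4.2 Almost every trajectory drifts

**Lemma 4.** *We have $\nabla h\neq0$ almost everywhere.*

*Proof.* We first show that $W\ne0$ far along the diagonals. Near a point $(\pm R,\pm R)$ the velocity for (12) is

$$
\mathrm{Im}\,\nabla\log\big(1+A_1e^{i(t+\gamma)}+A_2e^{2it}\big),\qquad A_1=\frac{\alpha}{\beta y},\quad A_2=\frac1{\beta xy}.
$$

In the variable $z/R$ it has the form $\sum_{k\ge1}(U_k^c\cos kt+U_k^s\sin kt)$, with $k$-th term $O(R^{-k-2})$. Two Picard iterations give the displacement in one period as

$$
\sum_k\frac\pi k\,(DU_k^s\,U_k^c-DU_k^c\,U_k^s)+O(R^{-9}).
$$

The term $k=1$ vanishes, since both coefficients are constant multiples of $\nabla A_1$. The terms $k\geq3$ are absorbed in the error. The second harmonic is $\nabla A_2\sin2t-\frac12\nabla(A_1^2)\sin(2t+2\gamma)$. Returning to the variable $z$, we obtain the displacement

$$
\frac{\pi\alpha^2\sin2\gamma}{2\beta^3}\,\frac{(y,-x)}{x^2y^6}+O(R^{-8}),
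$$

with the same error bound for its $\gamma$-derivative. The first term is of order $R^{-7}$. So $W\ne0$ at $G_+^{-1}(\pm R,\pm R)$ for large $R$.

By analyticity it now suffices to show that $h$ is not constant on any component $\mathcal O$ of $\Sigma\setminus Z$. Suppose that it is. Near a point of $Z_+\setminus Z_-$ the function $h_-$ is analytic, so by (14) $h$ is not constant on either side. The same holds with the signs exchanged. Hence $\partial\mathcal O\subset Z_+\cap Z_-$, and $\mathcal O$ is a component of both $\Sigma\setminus Z_+$ and $\Sigma\setminus Z_-$.

If $\mathcal O$ were bounded, $G_+(\mathcal O)$ would be a bounded component of $\mathbb R^2\setminus\mathcal N$, and there is none. So $\mathcal O$ is unbounded. Replacing it by $-\mathcal O$ if necessary, we may assume that it contains arbitrarily distant points with $y\ge0$.

For large $R$, Lemma 2 shows that $G_+(\Sigma)$ contains $\Omega_R$ and that $G_+(\mathcal O)$ meets $\Omega_R$. Therefore $G_+(\mathcal O)$ contains a whole component of $\Omega_R\setminus\mathcal N$. Each of these four components contains the distant part of a diagonal ray. There $W\neq0$, which is a contradiction. ∎

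Almost every number $\eta$ is a regular value of $h$. This follows from Sard's theorem, applied to $h$ outside $Z$ and to its $C^1$ restrictions to the curves $Z_\pm$. By Lemma 4 and the coarea formula, almost every $\zeta$ lies on a regular level.

A regular level consists of closed curves and of lines that go to infinity at both ends. Any solution of $d\zeta/dS=W$ conserves $h$, and on such a level it has a continuous nonzero speed. It is therefore unique. Along these curves

$$
\mu\,d^2\zeta=d\eta\,dS. \tag{15}
$$

### 4.3 Escapes to infinity

Consider the integral (11) taken along the path of the nodal point,

$$
h_*=\frac{\alpha}{4\pi}\int_0^1\sqrt{1-c^2}\;\lambda\Big(\frac{dN}{dc}\Big)\,dc .
$$

**Lemma 5.** *The function $h$ is bounded. Every regular level $h=\eta$, with $\eta$ strictly between $0$ and $h_*$, contains an unbounded curve.*

*Proof.* Orbits near $N$ make many turns, so we first integrate by parts. Take a smooth cutoff $\chi(r)$ equal to 1 near $r=0$ and to 0 for $r\ge1$. Put

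$$
P(z,c)=\chi(|z-N(c)|)\int_{N(c)}^z\lambda ,
$$

with the integral along the straight segment, and $P(z,0)=0$.

On the support of $P$ we have $1/|c|\le C(1+|z|)$. Also $d\lambda=-2gxv\,dx\wedge dy$ vanishes at $N$, and so does $Y$. Thus $\lambda(Y)-Y\cdot\nabla P$ vanishes to third order at $N$. All the constants in these estimates are bounded by a polynomial in $|z|$ times $e^{-(|z|-1)^2}$.

Moreover, $\min(r,1)\le C(1+|z|)^C(|m|+|v|)$, with $r=\infty$ for $c=0$. This is clear if $|v|>\frac12$ or $|m|>\alpha/(4\beta|y|)$. Otherwise $|x_N|\ge1/(4\beta|y|)$, and it follows from $m=\alpha\xi_1$ and $v=-\beta(y\xi_1+x_N\xi_2)$. Hence

$$
|P|+|\partial_cP|\le Ce^{-|z|^2/2},\qquad|\lambda(Y)-Y\cdot\nabla P|\le Ce^{-|z|^2/2}(m^2+v^2).
$$

Integration by parts in (11) gives $h=\frac{\alpha}{4\pi}\int_{-1}^1\Gamma(z(c),c)\,dc$, where

$$
\Gamma=\sqrt{1-c^2}\left[\frac{\lambda(Y)-Y\cdot\nabla P}{Q}-\partial_cP\right]+\frac{cP}{\sqrt{1-c^2}} .
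$$

By (6), $|\Gamma|\le Ce^{-|z|^2/2}(1-c^2)^{-1/2}$. So $h$ is bounded and dominated convergence applies. In particular $h\to0$ along the diagonal $x=y\to+\infty$. Also, $\Gamma\to\sqrt{1-c^2}\,\lambda(dN/dc)$ as $z\to N(c)$ with $0<c<1$.

Now let $G_+(\zeta)\to N(1)$. By Lemma 1, $z(c)\to N(c)$ for each $c\in(0,1)$. The label tends to infinity, because no labelled orbit ends at $N(1)$. By Lemma 2 it stays outside some $\Omega_R$, so its $y$-coordinate tends to $-\infty$. The symmetric form of Lemma 2 then gives $z(c)\to\infty$ for each $c<0$. Thus $h(\zeta)\to h_*$.

The open set $G_+(\Sigma)$ has full measure, so it contains points arbitrarily close to $N(1)$. Move from such a point straight towards $N(1)$, until this set is left for the first time. The labels describe a path to infinity on which $h$ is as close to $h_*$ as we wish.

We therefore have two unbounded paths on which $h-\eta$ has opposite signs. If the level $h=\eta$ consisted only of closed curves, both paths would lie outside all of them. A transversal arc joining the paths would then cross the level an even number of times. This is impossible, since $h-\eta$ changes sign at each crossing. ∎

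It remains to check that $h_*\ne0$ for equal amplitudes, that is, for $\alpha=\sqrt2$ and $\beta=2$. Put $\nu=4c^2$, $T=(\nu+\nu^{-1})/2=|N|^2$ and $\varphi(\nu)=(\nu-\nu^2/4)_+^{1/2}$. Changing variables gives

$$
h_*=-\frac{I}{12\pi^2},\qquad I=\int_1^\infty e^{-T}\big[\varphi(\nu)-\varphi(1/\nu)\big]dT,\qquad\nu=T+\sqrt{T^2-1}.
$$

For $T=1+w$ with $0\le w\le1$ we have

$$
\varphi(\nu)^2-\varphi(1/\nu)^2=\sqrt{w(2+w)}\,(1-w),
$$

$$
[\varphi(\nu)+\varphi(1/\nu)]^2=\tfrac32-w^2+\tfrac32\sqrt{1-\tfrac89w}\le3-\tfrac23w-w^2 .
$$

Since $(1+\frac w2)/(1-\frac{2w}9-\frac{w^2}3)\ge e^{2w/3}$, the bracket in $I$ is at least $\sqrt{2/3}\,\sqrt w\,(1-w)e^{w/3}$. The weight $\sqrt w\,(1-w)$ has mass $4/15$ and mean $3/7$. By Jensen's inequality, the range $1\le T\le2$ contributes at least

$$
\sqrt{2/3}\cdot\tfrac4{15}\,e^{-9/7}>0.060 .
$$

For $T\ge2$ we have $2T\varphi(1/\nu)^2=1-(T-2)/(2\nu^2)\le1$. So this range contributes at least

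$$
-\int_2^\infty\frac{e^{-T}}{\sqrt{2T}}\,dT=-\int_2^\infty e^{-w^2/2}dw>-0.058 .
$$

Hence $I>0$ and $h_*\neq0$. As $h_*$ is analytic in $(\alpha,\beta)$, it is also nonzero for almost all amplitudes.

## 5 Integrable and non integrable cases

### 5.1 The trajectories over long times

We now prove Theorem 1. Lemma 3 is not sufficient, because the drift can carry the labels across $Z$, where the trajectories meet nodal lines.

Fix a closed disc $\mathcal K\subset\Sigma$ and consider initial labels in its interior. Let $t_*$ be the first time at which $\zeta(t)$ reaches $\partial\mathcal K$, or $X(t)$ reaches a node, or $t=\tau/|\epsilon|$. Before $t_*$ the trajectory stays in a fixed bounded set. By the continuity equation, the trajectories with $t<t_*$ have density at most $\rho$.

Almost surely no node is reached. Indeed, as in [14], the expected variation of $\log\rho$ along the stopped trajectory is at most the integral of $|\partial_t\rho|+2|\nabla\Psi|^2$ over a bounded region of space and time, and this is finite.

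The function $\zeta(z,\cos t)$ is smooth, including on the nodal hyperbolas, and it satisfies $\rho^0\partial_t\zeta+j^0\cdot\nabla\zeta=0$. Hence, by (10),

$$
\left|\frac{d\zeta}{dt}\right|=\frac{|(\rho-\rho^0)\partial_t\zeta+(j-j^0)\cdot\nabla\zeta|}{\rho}\le\frac{C|\epsilon|}{\rho}. \tag{16}
$$

The singular factor $1/\rho$ cancels against the Born density when we take expectations.

Let $Z_\delta$ be the $\delta$-neighbourhood of $Z$. Let $\mathcal V(\delta)$ be the volume of the set of points $(z,t)$, $0\le t\le2\pi$, with label in $\mathcal K\cap Z_{2\delta}$. Then $\mathcal V(\delta)\to0$ as $\delta\to0$, and

$$
\mathbb E\int_0^{t_*}\Big(\Big|\frac{d\zeta}{dt}\Big|+|\epsilon|\Big)1_{\{\zeta\in Z_{2\delta}\}}\,dt\le C\,\mathcal V(\delta), \tag{17}
$$

with $C$ independent of $\epsilon$ and $\delta$.

Call a period *regular* if its initial label is outside $Z_\delta$. Outside $Z_{\delta/2}$ the density is bounded below for small $\epsilon$, so there (16) gives $|d\zeta/dt|\le C_\delta|\epsilon|$. In particular, during an irregular period the label stays in $Z_{2\delta}$. Define

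$$
M(t)=\zeta(t)-\zeta_0-2\Delta\epsilon^2\int_0^tt'\,W(\zeta(t'))\,dt' .
$$

By Lemma 3, each complete regular period changes $M$ by $O_\delta(\epsilon^2)$, and there are $O(1/|\epsilon|)$ of them. A final incomplete regular period changes $M$ by $O_\delta(\epsilon)$. The irregular periods are controlled by (17), since $W$ is bounded on $\mathcal K$. Therefore

$$
\mathbb E\sup_{t\le t_*}|M(t)|\le C_\delta|\epsilon|+C\,\mathcal V(\delta).
$$

Letting first $\epsilon\to0$ and then $\delta\to0$ shows that $\sup|M|\to0$ in probability.

Any sequence $\epsilon\to0$ has a subsequence along which this convergence is almost sure. In the slow time $\tau'=|\epsilon|t$ the stopped functions $\zeta-M$ are uniformly Lipschitz. By the Arzelà-Ascoli theorem they have limit points, and these solve $d\zeta/d\tau'=2\Delta\tau'W(\zeta)$ up to the limiting stopping time.

By Section 4.2 the solution is almost surely unique and equals $\Phi^{\Delta\tau'^2}(\zeta_0)$. If this arc lies in the interior of $\mathcal K$ for $\tau'\le\tau$, then $t_*=\tau/|\epsilon|$ for small $\epsilon$ in the subsequence. Exhausting the plane by discs proves Theorem 1. ∎

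### 5.2 The transition times

Let $B$ be an open bin, an open disc, or the whole plane. A regular level of $h$ meets $B$ in closed curves and open arcs. Let $\theta$ be the time in which $\Phi$ traverses such an arc. By (15), $\int\sum\theta\,d\eta\le1$, so these times are finite for almost every $\eta$. The measure of the points of $B$ that leave $B$ within a time $S$ is

$$
D_B(S)=\int\sum_{\text{arcs of }\{h=\eta\}\cap B}\min(S,\theta)\,d\eta. \tag{18}
$$

This function is continuous, concave and non-decreasing, and $D_B(0)=0$. It is the same for the forward and the backward flow. This matters because $\Delta$ has opposite signs in the two Hénon-Heiles systems.

By Sard's theorem in one dimension, almost every level crosses the sides of the bins, or a given circle, transversally and avoids the corners. So by Theorem 1 the exit times of the points $X_n$, multiplied by $|\epsilon|$, converge in probability to those of $\Phi^{\Delta\tau'^2}$. This gives the limit in Theorem 2(a), with $D_d$ the sum of (18) over the bins.

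By Lemma 4, almost every trajectory of $W$ is non-constant, so it leaves every sufficiently small bin. Hence $D_d(\infty)\to1$ as $d\to0$. A concave non-decreasing function increases strictly until it reaches its supremum. Thus $S_p$ is unique, and (5) follows.

For part (b) we take the disc $B=\{|\zeta|<R\}$. The limiting probability is $\mu(|\zeta|\ge R)+D_B(|\Delta|\tau^2)$. As $R\to\infty$ it decreases to $D_\infty(|\Delta|\tau^2)$, where $D_\infty$ is (18) for the whole plane. By Lemma 5 and monotone convergence,

$$
\lim_{S\to0}\frac{D_\infty(S)}{S}\ge|h_*|>0 .
$$

If $0<p<D_\infty(\infty)$ and $\mu(|\zeta|\ge R)<p$, the transition time follows as in part (a). Finally,

$$
\Delta(1)=-\tfrac53,\qquad\Delta(-1)=\tfrac13,
$$

which gives the ratio $\sqrt5$. This proves Theorem 2. ∎

The escaping trajectories are also sensitive to their initial conditions. At the first time $t_n$ with $|X_n|\ge R$, the density is at most $CR^4e^{-R^2}+o(1)$. Since

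$$
\det\frac{\partial X_n}{\partial X(0)}=\frac{|\Psi_0(X(0))|^2}{\rho(X_n,t_n)},
$$

some small initial deviation has been amplified by at least $|\Psi_0(X(0))|\,e^{R^2/2}/(CR^2)$. So for any prescribed factor, an asymptotic proportion of at least $D_\infty(|\Delta|\tau^2)$ exceeds it by the time $\tau/|\epsilon|$. For $\epsilon=0$ the amplification does not change with $n$.

### 5.3 Truncated Hamiltonians

The calculations of [1] use the first 45 or 136 oscillator states. Both theorems also hold for any fixed truncation to the levels $n\le n_0$ with $n_0\ge8$, which includes these two.

Up to $O(\epsilon^3)$, the function $\Psi_{app}$ involves only the levels $n\le8$, so (10) remains valid. The components of $\Psi$ with $n\ge6$ are $O(\epsilon^2)$. Hence the continuity equation holds with an error $O(\epsilon^3)$ on bounded sets.

In Section 5.1 we now also stop a trajectory when

$$
\Lambda=\frac{\rho(X(t),t)}{|\Psi_0(X(0))|^2}\det\frac{\partial X(t)}{\partial X(0)}
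$$

falls to $\frac12$. The surviving trajectories have density at most $2\rho$. Since $d\log\Lambda/dt=(\partial_t\rho+\nabla\cdot j)/\rho$, this extra stop has probability $O(\epsilon^2)$. The rest of the proof is unchanged.

## 6 Conclusions

We compared the weakly coupled integrable and non integrable Hénon-Heiles systems through their Bohmian trajectories.

A) The following results have been proved.

1. Until the trajectories escape, the two systems have the same limiting drift, along the curves $h=\text{const}$. They traverse these curves in opposite directions and at different rates.

2. Almost every trajectory loses its unperturbed periodic form at a time of order $1/|\epsilon|$. The relative phase $\gamma$ grows as $\epsilon^2t$, and its effect accumulates as $\epsilon^2t^2$. For sufficiently fine bins the law (5) covers the proportion of 98% used in [1].

3. On the same time scale a positive proportion of the trajectories reaches arbitrarily large distances, with arbitrarily large amplification of small deviations. The initial rate of these escapes is bounded below by an explicit integral along the path of the nodal point.

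4. By either criterion the non integrable transition is asymptotically $\sqrt5$ times slower. The reason is that $\sigma=-1$ lies close to the zero $\sigma=(3-3\sqrt6)/5\simeq-0.87$ of $\Delta$.

5. Classical integrability does not decide which system changes first. By Ito's theorem [15], the classical system with $\sigma\neq0$ can have an entire second integral only for $\sigma=1,2,6$. The non integrable system $\sigma=-2$ has $\Delta=23/6$, so it changes earlier than the integrable system $\sigma=1$.

B) Some questions remain open.

1. We have not proved that the infinite-time Lyapunov exponent is positive, or that the trajectories eventually fill the support of the wavefunction. Theorem 1 does not follow a trajectory after its escape. For any stronger transition criterion that requires a trajectory to leave its bin, Eq. (5) gives a lower bound on the transition time.

2. Our results are asymptotic, and we have no rate of convergence. The ratio of the times at a fixed coupling, such as $\epsilon=0.05$, may differ from $\sqrt5$.
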